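\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Romik's formula for the number of
$n$-dimensional representations of $SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Romik's asymptotic formula for the
number of $n$-dimensional representations of $SU(3)$, with all its constants.
The required properties of the Witten zeta function, including the value
$\log(2\pi)$ of its derivative at the origin, are read off from one identity,
obtained by cubing a cosine series. One elementary inequality, valid on the
whole circle, then reduces the saddle point analysis to dominated convergence.
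\end{abstract}

\section{Introduction}

\subsection{Counting representations}

A representation of $SU(2)$ is determined up to equivalence by the dimensions
of its irreducible summands, and these can be any positive integers. Counting
the $n$-dimensional representations of $SU(2)$ is therefore the same as
counting partitions of $n$, a problem solved asymptotically by Hardy and
Ramanujan \cite{hardy-ramanujan}.

For $SU(3)$, the irreducible representations correspond to pairs of integers
$j,k\ge1$, and their dimensions are $d_{j,k}=\tfrac12jk(j+k)$; see \cite{hall}.
Write $r(n)$ for the number of equivalence classes of $n$-dimensional
representations. Complete reducibility gives
\begin{equation}\label{eq:genfun}
G(x):=\sum_{n=0}^\infty r(n)x^n=\prod_{j,k=1}^\infty\frac{1}{1-x^{d_{j,k}}}
\qquad(|x|<1).
\end{equation}
Our purpose is to give a simple proof of the following theorem of Romik
\cite{romik}.

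\begin{thm}\label{thm:main}
Put
\[
X=\left(\tfrac19\,\Gamma\!\left(\tfrac13\right)^2
\zeta\!\left(\tfrac53\right)\right)^{3/10},\qquad
Y=-\sqrt\pi\,\zeta\!\left(\tfrac12\right)\zeta\!\left(\tfrac32\right).
\]
Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
r(n)=(1+o(1))\frac{K}{n^{3/5}}
\exp\left(A_1n^{2/5}-A_2n^{3/10}-A_3n^{1/5}-A_4n^{1/10}\right),
\end{equation}
where
\begin{gather*}
A_1=5X^2,\quad A_2=X^{-1}Y,\quad A_3=\frac{3}{80}X^{-4}Y^2,\quad
A_4=\frac{11}{3200}X^{-7}Y^3,\\
K=\frac{2\sqrt{3\pi}}{\sqrt5}\,X^{1/3}
\exp\left(-\frac1{2560}X^{-10}Y^4\right).
\end{gather*}
\end{thm}

The theorem presents two main difficulties. One is to analyze the Dirichlet
series formed from the dimensions $d_{j,k}$, and the other is to bound $G(x)$
away from $x=1$. We discuss them in turn.

\subsection{The Witten zeta function}

The Dirichlet series in question is
\begin{equation}\label{eq:omega}
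\omega(s)=\sum_{j,k=1}^\infty\bigl(jk(j+k)\bigr)^{-s}.
\end{equation}
Since $j+k\ge\sqrt{jk}$, comparison with $\zeta(\frac32\re s)^2$ shows that it
converges absolutely for $\re s>\frac23$. Romik finds its poles, its growth
and the value $\omega(0)$ from a Mellin--Barnes integral of Matsumoto
\cite{matsumoto}. For the closed form of $K$ he also needs
$\omega'(0)=\log(2\pi)$, which he quotes from Borwein and Dilcher
\cite{borwein-dilcher}. An equivalent evaluation appears in earlier work of
Onodera \cite{onodera}. Other derivations, covering further root systems, are
due to Au \cite{au} and to Au and Onodera \cite{au-onodera}.

We obtain all of this information from a single formula. Let
\[
\chi(s)=\frac{(2\pi)^s}{2\,\Gamma(s)\cos(\pi s/2)}
\]
be the factor in the functional equation $\zeta(s)=\chi(s)\zeta(1-s)$.

\begin{thm}\label{thm:identity}
The function $\omega(s)$ continues meromorphically to the strip
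$-\frac12<\re s<2$, where
\begin{equation}\label{eq:identity}
3\,\omega(s)=4\zeta(s)^3+6\zeta(s)\zeta(2s)
+\chi(s)^3\left(\frac{2^{2-3s}}{3s-2}+J(s)\right).
\end{equation}
Here $J(s)$ is holomorphic in the strip, and is $O((1+|s|)^6)$ in each closed
substrip.
\end{thm}

Both poles of $\omega(s)$, at $\frac23$ and $\frac12$, are visible in
\eqref{eq:identity}. Moreover $\chi(0)=0$, so the last term has no effect on
$\omega(0)$ or $\omega'(0)$.

Expressing $\omega(s)$ through the integral of a cube is an old idea. Mordell
\cite{mordell} did this at even integers with Bernoulli polynomials. Versions
involving the Hurwitz zeta function have been used by Espinosa and Moll
\cite{espinosa-moll}, Rane \cite{rane}, Nakamura \cite{nakamura} and Au
\cite{au-vanishing}. The point of our version is to cube a series that is
\emph{even and vanishes at the origin}. Such a series turns out to be
$\chi(s)(|x|^{s-1}+O(x^2))$, so only one term of its cube needs to be
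continued analytically.

\subsection{The generating function on a circle}

For $t>0$ and $u\in\R$, define
\[
\phi_t(u)=\frac{G(e^{-t-iu})}{G(e^{-t})}.
\]
Romik bounds this ratio by a cumulant estimate for small $u$, and by the
modular transformations of theta functions elsewhere. Bringmann and Franke
\cite{bringmann-franke} later refined \eqref{eq:main} to a full asymptotic
expansion. Debruyne and Tenenbaum \cite{debruyne-tenenbaum} introduced a
general method for bounding such ratios, which was extended by Bridges,
Brindle, Bringmann and Franke \cite{bbbf} and by Onggarbay and Yeliussizov
\cite{onggarbay-yeliussizov}. Combined with the facts about $\omega(s)$ listed
above, the main results of \cite{bbbf} give another proof of
Theorem~\ref{thm:main}. That method divides the circle into major and minor
arcs by Dirichlet approximation, and uses a Tauberian theorem to count the
available parts. We use the following bound instead.

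\begin{thm}\label{thm:bound}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:bound}
|\phi_t(u)|\le\min\left(1,\;C\,t^2|u|^{-3/2}\right)
\qquad(0<t\le1,\ 0<|u|\le\pi).
\end{equation}
\end{thm}

The peak of $\phi_t$ has width of order $t^{4/3}$. In the variable
$v=u/t^{4/3}$, the right-hand side of \eqref{eq:bound} is
$\min(1,C|v|^{-3/2})$, which is integrable and does not depend on $t$. Hence
only a pointwise limit has to be computed. As in \cite{debruyne-tenenbaum},
the proof of the bound starts by discarding factors from a product for
$|\phi_t(u)|$. The use of dominated convergence in partition asymptotics goes
back at least to B\'aez-Duarte \cite{baez-duarte}.

\subsection{Methods and organization}

The overall plan, a Mellin transform followed by a saddle point argument, is
that of Meinardus \cite{meinardus} and Romik. Section~\ref{sec:omega} proves
Theorem~\ref{thm:identity}, and Section~\ref{sec:genfun} deduces the behavior
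of $G(x)$ near $x=1$. Section~\ref{sec:saddle} computes the exponent in
\eqref{eq:main} by Lagrange inversion, a tool also used in \cite{bbbf}. Here it
replaces Romik's computer algebra by three binomial coefficients.
Section~\ref{sec:circle} proves Theorem~\ref{thm:bound}, and
Section~\ref{sec:proof} assembles the pieces.

No result on $\omega(s)$ or on partition asymptotics is assumed. We write
$s=\sigma+i\tau$, use principal branches throughout, and rely on the following
textbook facts.

\begin{enumerate}
\item[(a)] \textbf{Hurwitz's formula} \cite[Theorem~12.6]{apostol}. For
$0<x\le1$, the function $\zeta(s,x)=\sum_{m\ge0}(m+x)^{-s}$ continues
analytically to all $s\ne1$, and
\[
\zeta(1-s,x)=\frac{2\,\Gamma(s)}{(2\pi)^s}\sum_{m=1}^\infty
\frac{\cos(\pi s/2-2\pi mx)}{m^s}\qquad(\sigma>1).
\]
\item[(b)] \textbf{The functions $\Gamma$ and $\zeta$.} For bounded $\sigma$ and
$|\tau|\ge1$, we have $|\Gamma(s)|\asymp|\tau|^{\sigma-1/2}e^{-\pi|\tau|/2}$,
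and $\zeta(s)$ is bounded by a polynomial in $|\tau|$. Near $s=0$,
\[
\zeta(s)=-\tfrac12\bigl(1+s\log(2\pi)\bigr)+O(s^2),\qquad
\Gamma(s)\zeta(s+1)=s^{-2}+O(1).
\]
Also $e^{-z}=\frac1{2\pi i}\int_{(c)}\Gamma(s)z^{-s}\,ds$ for $\re z>0$ and
$c>0$, where $(c)$ is the line $\sigma=c$, oriented upwards.
\item[(c)] \textbf{Lagrange inversion} \cite[Appendix~A.6]{flajolet-sedgewick}.
Let $\psi$ and $H$ be holomorphic near $0$, with $\psi(0)\ne0$. The equation
$b=\eps\psi(b)$ has a unique holomorphic solution $b(\eps)$ near $\eps=0$ with
$b(0)=0$, and
\[
[\eps^k]\,H(b(\eps))=\frac1k\,[b^{k-1}]\,H'(b)\psi(b)^k\qquad(k\ge1).
\]
\end{enumerate}

\section{The function $\omega(s)$: proof of Theorem~\ref{thm:identity}}
\label{sec:omega}

Assume first that $1<\sigma<2$, and consider the absolutely convergent Fourier
series
\[
D(x)=2\sum_{m=1}^\infty\frac{\cos(2\pi mx)-1}{m^s}
=-2\zeta(s)+\sum_{m\in\Z\setminus\{0\}}\frac{e^{2\pi imx}}{|m|^s}.
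\]
We evaluate the integral of $D^3$ in two ways.

\medskip\noindent\textbf{Using the Fourier coefficients.}
The integral $\int_0^1D(x)^3\,dx$ is a sum over triples of integers adding up
to zero. The triples with no zero entry are the $\pm(j,k,-j-k)$ with
$j,k\ge1$, where the last entry may be moved to any of the three positions.
They contribute $6\omega(s)$. The triples with exactly one zero entry
contribute $3\cdot(-2\zeta(s))\cdot2\zeta(2s)$, and $(0,0,0)$ contributes
$-8\zeta(s)^3$. As $D(1-x)=D(x)$, it follows that
\begin{equation}\label{eq:cube}
\int_0^{1/2}D(x)^3\,dx=3\omega(s)-6\zeta(s)\zeta(2s)-4\zeta(s)^3.
\end{equation}

\noindent\textbf{Using the singularity at the origin.}
Let $0<x\le\frac12$. Applying (a) at the points $x$, $1-x$ and $1$ gives
\begin{equation}\label{eq:hurwitz}
D(x)=\chi(s)\bigl(\zeta(1-s,x)+\zeta(1-s,1-x)-2\zeta(1-s,1)\bigr).
\end{equation}
For any $s$ with $\sigma<2$, put
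\[
w(s,x)=\sum_{m=1}^\infty\bigl((m+x)^{s-1}+(m-x)^{s-1}-2m^{s-1}\bigr).
\]
By Taylor's theorem, the $m$th term has modulus at most
$|(s-1)(s-2)|\,x^2(m-\frac12)^{\sigma-3}$. Thus $w$ is holomorphic in $s$, and
\begin{equation}\label{eq:w}
w(s,x)=O\bigl((1+|s|)^2x^2\bigr)
\end{equation}
uniformly for $\sigma$ in a compact subset of $(-\infty,2)$. When $\sigma<0$,
the bracket in \eqref{eq:hurwitz} equals $x^{s-1}+w(s,x)$ by the definition of
the Hurwitz zeta function. By analytic continuation, this is also true when
$1<\sigma<2$. Cubing and integrating, we get
\begin{equation}\label{eq:cube2}
\int_0^{1/2}D(x)^3\,dx=\chi(s)^3\left(\frac{2^{2-3s}}{3s-2}+J(s)\right),
\end{equation}
where the first term comes from $x^{3s-3}$ and
\[
J(s)=\int_0^{1/2}\bigl(3x^{2s-2}w+3x^{s-1}w^2+w^3\bigr)\,dx.
\]
By \eqref{eq:w}, this integrand is $O\bigl((1+|s|)^6x^{2\sigma}\bigr)$ in each
closed substrip of $-\frac12<\sigma<2$. So $J$ has the stated properties.
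Comparing \eqref{eq:cube} with \eqref{eq:cube2} proves \eqref{eq:identity} for
$1<\sigma<2$, and its right-hand side supplies the continuation. \qed

\begin{cor}\label{cor:omega}
In the strip $-\frac14\le\sigma\le\frac34$, the function $\omega(s)$ grows at
most polynomially as $|\tau|\to\infty$. Its only singularities there are simple
poles at $\frac23$ and $\frac12$, with residues $\frac19\chi(\frac23)^3$ and
$\zeta(\frac12)$ respectively. Moreover,
\[
\omega(0)=\tfrac13,\qquad\omega'(0)=\log(2\pi).
\]
\end{cor}

\begin{proof}
In this strip $\chi(s)$ is holomorphic, and by (b) it is
$O(|\tau|^{1/2-\sigma})$ for $|\tau|\ge1$. The growth and the poles can now be
read off from \eqref{eq:identity}. Near $s=0$ we have $\chi(s)^3=O(s^3)$, so by
(b),
\[
3\omega(s)=-\tfrac12\bigl(1+3s\log(2\pi)\bigr)
+\tfrac32\bigl(1+3s\log(2\pi)\bigr)+O(s^2),
\]
which is $1+3s\log(2\pi)+O(s^2)$.
\end{proof}

\section{Asymptotics of the generating function}
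\label{sec:genfun}

For $\re z>0$, define
\begin{equation}\label{eq:P}
P(z)=3X^{10/3}(z/2)^{-2/3}-Y(z/2)^{-1/2}.
\end{equation}

\begin{thm}\label{thm:genfun}
As $z\to0$ in the sector $|\arg z|\le\pi/4$,
\begin{equation}\label{eq:G-asym}
G(e^{-z})=2\pi\,(z/2)^{-1/3}\exp\bigl(P(z)+O(|z|^{1/4})\bigr).
\end{equation}
\end{thm}

\begin{proof}
Take the logarithm of \eqref{eq:genfun} and apply the integral formula in (b)
to each term. By absolute convergence,
\[
\log G(e^{-z})=\sum_{j,k,m\ge1}\frac{e^{-md_{j,k}z}}{m}
=\frac1{2\pi i}\int_{(3/4)}\Gamma(s)\zeta(s+1)\omega(s)(z/2)^{-s}\,ds.
\]
In the sector we have $|(z/2)^{-s}|\le|z/2|^{-\sigma}e^{\pi|\tau|/4}$. By (b) and
Corollary~\ref{cor:omega}, the integrand therefore decays exponentially in
$|\tau|$, uniformly for $-\frac14\le\sigma\le\frac34$. We may move the line to
$\sigma=-\frac14$, where the integral is $O(|z|^{1/4})$. Three poles are
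crossed.

At $s=\frac23$, we have $\chi(\frac23)=(2\pi)^{2/3}/\Gamma(\frac23)$ and
$\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$. Hence
$\frac19\Gamma(\frac23)\chi(\frac23)^3=\frac13\Gamma(\frac13)^2$, and the
residue is $3X^{10/3}(z/2)^{-2/3}$. At $s=\frac12$, the residue is
$\Gamma(\frac12)\zeta(\frac32)\zeta(\frac12)(z/2)^{-1/2}=-Y(z/2)^{-1/2}$. At
$s=0$, it is
\[
\omega'(0)-\omega(0)\log(z/2)=\log(2\pi)-\tfrac13\log(z/2).
\]
Adding the residues and exponentiating gives \eqref{eq:G-asym}.
\end{proof}

\section{Saddle point analysis I: the exponent}
\label{sec:saddle}

We work at an exact critical point of the elementary function $nt+P(t)$.

\begin{lem}\label{lem:saddle}
For all large $n$ there is a number $t_n>0$ with $P'(t_n)=-n$, such that
\begin{equation}\label{eq:tn}
t_n\sim2X^2n^{-3/5},\qquad P''(t_n)\sim\tfrac56X^{-2}n^{8/5},
\end{equation}
and
\begin{equation}\label{eq:exponent}
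\begin{split}
nt_n+P(t_n)={}&A_1n^{2/5}-A_2n^{3/10}-A_3n^{1/5}-A_4n^{1/10}\\
&-\tfrac1{2560}X^{-10}Y^4+O(n^{-1/10}).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Put $\eps=X^{-3}Yn^{-1/10}$ and substitute $t=2X^2(nB)^{-3/5}$, where $B>0$.
Then
\[
nt+P(t)=X^2n^{2/5}F(B,\eps),\qquad
F(B,\eps)=2B^{-3/5}+3B^{2/5}-\eps B^{3/10},
\]
and
\[
\frac{\partial F}{\partial B}
=\tfrac65B^{-8/5}\left(B-1-\tfrac14\eps B^{9/10}\right).
\]
By (c) with $\psi(b)=\frac14(1+b)^{9/10}$, this derivative vanishes at
$B(\eps)=1+b(\eps)$, which is real for small real $\eps$ and tends to $1$ as
$\eps\to0$. Let $t_n$ be the corresponding value of $t$. Then $P'(t_n)=-n$, and
\eqref{eq:tn} follows because
$P''(t)\sim\frac{10}3X^{10/3}(t/2)^{-2/3}t^{-2}$ as $t\to0$.

Since $B(\eps)$ is a critical point, the chain rule gives
\[
\frac{d}{d\eps}F(B(\eps),\eps)=-B(\eps)^{3/10}.
\]
Using (c) with $H(b)=(1+b)^{3/10}$, we find
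\begin{align*}
B(\eps)^{3/10}
&=1+\sum_{k=1}^\infty\frac{3}{10k}\binom{(9k-7)/10}{k-1}
\left(\frac\eps4\right)^k\\
&=1+\frac3{40}\eps+\frac{33}{3200}\eps^2+\frac1{640}\eps^3+O(\eps^4).
\end{align*}
Integration, starting from $F(1,0)=5$, yields
\[
F(B(\eps),\eps)=5-\eps-\frac3{80}\eps^2-\frac{11}{3200}\eps^3
-\frac1{2560}\eps^4+O(\eps^5).
\]
This is \eqref{eq:exponent}, because
$X^2n^{2/5}\eps^k=X^{2-3k}Y^kn^{(4-k)/10}$.
\end{proof}

\section{Saddle point analysis II: proof of Theorem~\ref{thm:bound}}
\label{sec:circle}

From \eqref{eq:genfun} and the identity
$|1-e^{-y-i\theta}|^2=(1-e^{-y})^2+4e^{-y}\sin^2(\theta/2)$, we get
\begin{equation}\label{eq:product}
|\phi_t(u)|^{-2}=\prod_{j,k=1}^\infty(1+a_{j,k}),\qquad
a_{j,k}=\frac{\sin^2(d_{j,k}u/2)}{\sinh^2(d_{j,k}t/2)}\ge0.
\end{equation}
In particular $|\phi_t(u)|\le1$, which proves \eqref{eq:bound} for
$|u|\le t^{4/3}$ as long as $C\ge1$. By symmetry, we may now assume that
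$t^{4/3}<u\le\pi$. We expand the product and keep only some of the terms of
degree two in the $a_{j,k}$.

\paragraph{Case 1: $u\le\frac1{16}$.}
Let $L=\lfloor u^{-1/4}\rfloor$, so that $L\ge2$ and $L^2\ge\frac14u^{-1/2}$.
For $j,k\le L$ we have $d_{j,k}\le L^3\le u^{-3/4}$, and hence $d_{j,k}u\le1$
and $d_{j,k}t\le1$. On $[0,1]$ we have $\sin(y/2)\ge y/\pi$ and
$\sinh(y/2)\le y$, so each of these $L^2$ numbers $a_{j,k}$ is at least
$u^2/(\pi t)^2$. Therefore
\[
|\phi_t(u)|^{-2}\ge\binom{L^2}{2}\left(\frac u{\pi t}\right)^4
\ge\frac{L^4}{4}\left(\frac u{\pi t}\right)^4\ge\frac{u^3}{64\pi^4t^4},
\]
that is, $|\phi_t(u)|\le8\pi^2t^2u^{-3/2}$.

\paragraph{Case 2: $\frac1{16}\le u\le\pi$.}
We use the three dimensions $d_{1,1}=1$, $d_{1,2}=3$ and $d_{2,2}=8$. As $t\le1$,
\[
|\phi_t(u)|^{-2}\ge a_{1,1}(a_{1,2}+a_{2,2})
\ge c\,t^{-4}\sin^2(u/2)\bigl(\sin^2(3u/2)+\sin^2(4u)\bigr)
\]
for an absolute constant $c>0$. Since $3$ and $8$ are coprime, the
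trigonometric factor vanishes only at multiples of $2\pi$. It thus has a
positive minimum on $[\frac1{16},\pi]$. Hence $|\phi_t(u)|=O(t^2)$, which is
\eqref{eq:bound} in this range. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $t=t_n$ and $\lambda=P''(t_n)^{1/2}$. By \eqref{eq:tn} we have $t\to0$ and
$\lambda\asymp t^{-4/3}$. Cauchy's formula on the circle $|x|=e^{-t}$, with the
angle written as $u=v/\lambda$, reads
\begin{equation}\label{eq:cauchy}
r(n)=\frac{e^{nt}G(e^{-t})}{2\pi\lambda}
\int_{-\pi\lambda}^{\pi\lambda}\phi_t(v/\lambda)\,e^{inv/\lambda}\,dv.
\end{equation}

Fix $v$. Then $u=O(t^{4/3})=o(t)$, so Theorem~\ref{thm:genfun} applies at both
$t$ and $t+iu$. Since $n=-P'(t)$, it gives
\[
\phi_t(u)e^{inu}=(1+o(1))\exp\bigl(P(t+iu)-P(t)-iuP'(t)\bigr).
\]
By \eqref{eq:P}, $P'''=O(t^{-11/3})$ on the segment from $t$ to $t+iu$. Taylor's
theorem shows that the exponent equals
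\[
-\tfrac12P''(t)u^2+O\bigl(t^{-11/3}|u|^3\bigr)=-\tfrac12v^2+O(t^{1/3}).
\]
So the integrand in \eqref{eq:cauchy} tends to $e^{-v^2/2}$ for every $v$.

Since $t^2\lambda^{3/2}$ is bounded, Theorem~\ref{thm:bound} shows that on its
whole range the integrand has modulus at most $\min(1,C'|v|^{-3/2})$, with $C'$
independent of $n$. By dominated convergence, the integral tends to
$\sqrt{2\pi}$. Applying Theorem~\ref{thm:genfun} once more, and then
\eqref{eq:tn}, we obtain
\[
r(n)\sim\frac{\sqrt{2\pi}\,(t/2)^{-1/3}}{\lambda}\,e^{nt+P(t)}
\sim\frac{2\sqrt{3\pi}}{\sqrt5}\,X^{1/3}n^{-3/5}\,e^{nt+P(t)}.
\]
Substituting \eqref{eq:exponent} gives \eqref{eq:main}, with the stated values
of $A_1,\dots,A_4$ and $K$. \qed

\section{Final comments}

The normalization in \eqref{eq:cube}, which holds for all $\sigma>1$, can be
checked at $s=2$. There $D(x)=-2\pi^2x(1-x)$ on $[0,1]$, so
$3\omega(2)=\pi^6(\frac1{54}+\frac1{90}-\frac1{35})$. This is Mordell's value
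$\omega(2)=\pi^6/2835$.

We have proved only what Theorem~\ref{thm:main} requires. The lower order terms
found in \cite{bringmann-franke,bbbf} need the continuation of $\omega(s)$ to a
larger region and stronger bounds on $\phi_t(u)$. It would be interesting to
know whether an identity as simple as \eqref{eq:identity} exists for groups of
higher rank, where it might give another explanation of the formulas of
\cite{au-onodera}.

\end{document}
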